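\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{charter}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Harmonic currents with slow mass decay]{Explicit harmonic currents with slow mass decay at a hyperbolic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Wu proved that the vanishing of the Lelong number of directed positive $\ddc$-closed currents at a hyperbolic singularity can be arbitrarily slow. We give a short elementary proof. The current is a series whose terms are obtained by rescaling one explicit harmonic function on a leaf.
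\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2010}: 37F75, 32U40.

\section{Introduction}

The ergodic theory of singular holomorphic foliations relies on directed positive $\ddc$-closed currents, and in particular on the way their mass is distributed near the singular points, see \cite{BS,DS,FS,Nguyen2}.

Consider such a current $T$ near a hyperbolic singularity $0\in\C^2$, and suppose that the separatrices carry no mass. Nguy\^en \cite{Nguyen} showed that its mass in the bidisc of radius $\delta$ is $o(\delta^2)$, that is, its Lelong number at $0$ is zero. See \cite{Nguyen3} for higher dimensions and \cite{Chen} for non-hyperbolic singularities. According to the following theorem of Dinh and Wu \cite{DW}, no rate of convergence holds in general. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Dinh--Wu]\label{main}
Suppose that $0\in\C^2$ is a hyperbolic singularity of a foliation by Riemann surfaces $\mathscr F$. For every continuous function $\varepsilon:[0,1]\to[0,\infty)$ vanishing at $0$, there is a positive $\ddc$-closed $(1,1)$-current $T$ near $0$ which is directed by $\mathscr F$, gives no mass to the separatrices at $0$, and satisfies
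$$\|T\|_{\delta\D^2}\geq\varepsilon(\delta)\delta^2\quad\text{for all}\quad 0<\delta\leq1.$$
\end{theorem}

Hyperbolicity means that $\mathscr F$ is generated by a holomorphic vector field $F$, vanishing at $0$, whose linear part has non-zero eigenvalues $\lambda_1,\lambda_2$ with $\lambda_1/\lambda_2\notin\R$. By Poincar\'e's linearization theorem \cite[Chapter 5]{Arnold}, such a field is holomorphically conjugate near $0$ to its linear part. After a dilation, we therefore have coordinates on a neighborhood of $\overline\D{}^2$ in which
$$F=\lambda_1z_1\frac{\partial}{\partial z_1}+\lambda_2z_2\frac{\partial}{\partial z_2}.$$
The separatrices are then the two axes. As in \cite{DW}, we work in these coordinates, and $T$ will be defined on all of $\D^2$. Other coordinates are treated in Remark \ref{coordinates}.

Two ideas are taken from earlier work. The first is to describe directed currents by positive harmonic functions on a sector which parametrizes the leaves \cite{FS,DS,Nguyen}. The second, from \cite{DW}, is to use a single leaf and to check $\ddc$-closedness by Stokes' formula on an exhaustion of the sector. In \cite{DW}, the harmonic function is a Poisson integral whose boundary values involve the derivative of a concave majorant of $\varepsilon$. It is controlled by four lemmas on the Poisson kernel, three of them from \cite{DS}, and by Harnack's inequality.

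We need none of these estimates. As the sector has angle less than $\pi$, the function $\Re(1+\zeta)^{-1-p}$ is positive on it for small $p>0$, a fact familiar from Phragm\'en--Lindel\"of arguments. Its decay at infinity makes the boundary term in Stokes' formula negligible. The main point is that rescaling it by a factor $N$ gives a current $T_N$ of bounded mass, whose mass in $\delta\D^2$ remains comparable to $\delta^2$ down to $\delta=e^{-N}$. The function $\varepsilon$ only enters at the end, when we sum a series of these currents as in the classical condensation of singularities.

The currents $T_N$ are defined in Section \ref{construction}. In Section \ref{proof}, we compute their mass, show that they are $\ddc$-closed, and deduce the theorem.

We write $\D$ for the unit disc, $\delta\D^2:=\{|z_1|<\delta,\,|z_2|<\delta\}$ and $\ddc:=\frac i\pi\partial\dbar$. The mass of $T$ on a set $E$ is $\|T\|_E:=\int_ET\wedge\ddc\|z\|^2$. The notation $a\simeq b$ means that $a/b$ lies between two positive constants which depend only on $\lambda_1,\lambda_2$ and the exponent $p$ fixed below. In particular, they do not depend on $N$ or $\delta$.

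\section{Construction of a family of harmonic currents}\label{construction}

For $\zeta\in\C$, put
$$\psi(\zeta):=(e^{-\lambda_1\zeta},e^{-\lambda_2\zeta})\quad\text{and}\quad x_j:=\Re(\lambda_j\zeta),\quad j=1,2.$$
Since $\psi'=-F\circ\psi$, the map $\psi$ parametrizes a leaf of the linear foliation. This leaf does not meet the axes, and $|z_j|=e^{-x_j}$ along it. Because $\lambda_1/\lambda_2\notin\R$, the map $\zeta\mapsto(x_1,x_2)$ is an $\R$-linear isomorphism from $\C$ to $\R^2$. Hence
$$\S:=\psi^{-1}(\D^2)=\{x_1>0,\ x_2>0\}$$
is an open sector of angle less than $\pi$. Multiplying $F$ by a constant of modulus $1$ rotates $\S$, so we may assume that
$$\S=\{\zeta\neq0:\ |\arg\zeta|<\theta\}\quad\text{with}\quad 0<\theta<\pi/2.$$
For $0<\delta\leq1$ and $t:=|\log\delta|$, we have
\begin{equation}\label{bidisc}
\psi^{-1}(\delta\D^2)=\{x_1>t,\ x_2>t\}.
\end{equation}
Moreover, as positive measures,
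\begin{equation}\label{area}
\psi^*(\ddc\|z\|^2)=\frac i\pi\sum_{j=1}^2|\lambda_j|^2e^{-2x_j}\,d\zeta\wedge d\overline\zeta\simeq(e^{-2x_1}+e^{-2x_2})\,dx_1dx_2.
\end{equation}

Fix $p>0$ so small that $(1+p)\theta<\pi/2$. For $N\geq1$, define with the principal branch
$$g_N(\zeta):=\frac{N^p}{(N+\zeta)^{1+p}}\quad\text{and}\quad H_N:=\Re g_N.$$
The function $g_N$ is holomorphic near $\overline\S$, so $H_N$ is harmonic there. The scaling mentioned in the introduction is the identity $H_N(\zeta)=N^{-1}H_1(\zeta/N)$.

\begin{lemma}\label{size}
On $\S$, we have $0<H_N\leq1$ and
$$H_N\simeq|g_N|\simeq\frac{N^p}{(N+x_1+x_2)^{1+p}}.$$
\end{lemma}

\begin{proof}
If $\zeta\in\S$, then $N+\zeta\in\S$, so $|\arg g_N(\zeta)|<(1+p)\theta<\pi/2$. This gives $H_N>0$ and $H_N\simeq|g_N|$. Since $\Re\zeta>0$, we have $\max(N,|\zeta|)\leq|N+\zeta|\leq N+|\zeta|$. Thus $|g_N|\leq1$ and $|N+\zeta|\simeq N+|\zeta|$. Finally, $|\zeta|\simeq x_1+x_2$ on $\S$ by the equivalence of norms on $\R^2$.
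\end{proof}

We set $T_N:=\psi_*(H_N[\S])$. In other words, for a test $(1,1)$-form $\Phi$ on $\D^2$,
$$\langle T_N,\Phi\rangle:=\int_\S H_N\,\psi^*\Phi.$$

\section{Proof of the main theorem}\label{proof}

\begin{proposition}\label{mass}
$T_N$ is a well-defined positive current on $\D^2$. For $N\geq1$ and $0<\delta\leq1$,
$$\|T_N\|_{\delta\D^2}\simeq\delta^2\Big(1+\frac{|\log\delta|}{N}\Big)^{-p}.$$
\end{proposition}

\begin{proof}
Put $t:=|\log\delta|$. We use \eqref{bidisc}, \eqref{area}, Lemma \ref{size} and the symmetry between $x_1$ and $x_2$. Integrating first in $x_1$ and then writing $x_2=t+s$, we find
\begin{align*}
\int_{\psi^{-1}(\delta\D^2)}H_N\,\psi^*(\ddc\|z\|^2)
&\simeq\int_t^\infty e^{-2x_2}\int_t^\infty\frac{N^p\,dx_1}{(N+x_1+x_2)^{1+p}}\,dx_2\\
&=\frac{\delta^2}{p}\int_0^\infty e^{-2s}\Big(1+\frac{2t+s}{N}\Big)^{-p}ds.
\end{align*}
As $N\geq1$, the quantity $1+(2t+s)/N$ lies between $1+t/N$ and $(2+s)(1+t/N)$. So the last integral is $\simeq(1+t/N)^{-p}$. The case $\delta=1$ shows that the integrals defining $T_N$ converge absolutely and give a positive current of finite mass. The case of general $\delta$ is the stated estimate.
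\end{proof}

\begin{proposition}\label{closed}
We have $\ddc T_N=0$ on $\D^2$.
\end{proposition}

\begin{proof}
Let $\phi$ be a real smooth function with compact support in $\D^2$, and put $u:=\phi\circ\psi$. Then $u$ vanishes near $\partial\S$, and its gradient is bounded on $\S$ because $\psi'$ is. Since $g_N$ is holomorphic, $g_N\,\partial\dbar u=-d(g_N\,\partial u)$. By Stokes' formula,
$$\int_{\S\cap\{|\zeta|<R\}}g_N\,\ddc u=-\frac i\pi\int_{\S\cap\{|\zeta|=R\}}g_N\,\partial u.$$
The arc on the right has length less than $\pi R$, and $|g_N|\leq N^pR^{-1-p}$ on it. So the right-hand side tends to $0$ as $R\to\infty$. The form $\ddc u$ being real, the real part of the left-hand side tends to $\langle T_N,\ddc\phi\rangle$, which is therefore zero.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Since $T$ can be multiplied by a constant, we may assume that $\varepsilon\leq1$. For each integer $k\geq1$, choose $N_k\geq1$ such that $\varepsilon\leq2^{-k}$ on $[0,e^{-N_k}]$. Define
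$$T:=\sum_{k\geq1}2^{-k}\,T_{N_k}.$$
By Proposition \ref{mass}, the masses $\|T_N\|_{\D^2}$ are bounded independently of $N$. So the series converges in mass, and $T$ is positive and $\ddc$-closed by Proposition \ref{closed}. We have $T=\psi_*(H[\S])$ with $H:=\sum2^{-k}H_{N_k}$. This series converges uniformly by Lemma \ref{size}, so $H$ is positive and harmonic. Thus $T$ is directed by $\mathscr F$, and it has no mass on the axes because $\psi(\S)$ avoids them.

Let $0<\delta\leq1$ be such that $\varepsilon(\delta)>0$, and take $k\geq1$ with $2^{-k}<\varepsilon(\delta)\leq2^{1-k}$. The choice of $N_k$ forces $|\log\delta|<N_k$. Proposition \ref{mass} then gives $\|T_{N_k}\|_{\delta\D^2}\geq c\,\delta^2$, where $c>0$ is independent of $k$ and $\delta$. Hence
$$\|T\|_{\delta\D^2}\geq2^{-k}c\,\delta^2\geq\frac c2\,\varepsilon(\delta)\delta^2.$$
The current $(2/c)T$ has all the required properties.
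\end{proof}

\begin{remark}\label{coordinates}\rm
The theorem holds in any holomorphic coordinates $w$ centered at $0$, the mass being taken where $T$ is defined. Indeed, choose the linearizing chart so small that $w$ is a coordinate system near $\overline\D{}^2$. The forms $\ddc\|w\|^2$ and $\ddc\|z\|^2$ are then comparable on $\D^2$, and there is $0<\kappa\leq1$ such that $\kappa\delta\D^2\subset\{|w_1|<\delta,\,|w_2|<\delta\}$ for all $0<\delta\leq1$. It suffices to apply the above result to the function $s\mapsto\varepsilon(\min(s/\kappa,1))$ and to multiply $T$ by a constant.
\end{remark}

\begin{remark}\rm
No series is needed to obtain a logarithmic rate. For every $0<p<\frac{\pi}{2\theta}-1$, the single current $T_1$, whose weight is $\Re(1+\zeta)^{-1-p}$, satisfies $\|T_1\|_{\delta\D^2}\simeq\delta^2(1+|\log\delta|)^{-p}$.
\end{remark}

\end{document}
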